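\documentclass[12pt]{amsart}

\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand\sO{{\mathcal O}}
\newcommand\sK{{\mathcal K}}
\newcommand\sH{{\mathcal H}}
\newcommand\pp{{\mathbf{P}}}
\newcommand\LL{{\underline{\mathbf{L}}}}
\newcommand\db{{\overline{\partial}}}
\DeclareMathOperator{\im}{im}

\title[Lombardi's inequalities for the Hodge numbers]{An elementary proof of Lombardi's
inequalities for the Hodge numbers of irregular compact K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L. Lombardi's inequalities for the Hodge numbers of a compact K\"{a}hler
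manifold whose holomorphic one-forms have small zero loci. The Evans--Griffith Syzygy Theorem, and the
vanishing theorems that can be used in its place, are replaced by a linear recurrence for the
coefficients of a Chern polynomial. When all non-zero one-forms have isolated zeros, the same recurrence
shows that every $|\chi(\Omega_X^p)|$ is at least the irregularity minus the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"{a}hler manifold of dimension $d$, with Hodge numbers
$h^{p,j}=\dim H^j(X,\Omega_X^p)$ and irregularity $q=h^{0,1}\geq 1$. If $X$ is not fibered in a special
way, a large irregularity forces other Hodge numbers to be large. The oldest result of this kind is the
Castelnuovo--de Franchis inequality $h^{0,2}\geq 2q-3$ for surfaces without pencils of genus at least two.
Extensions to higher dimension were found by F. Catanese \cite{CAT} and by G. Pareschi and M. Popa
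\cite{PP}. The latter derived $\chi(\omega_X)\geq q-d$, for manifolds of maximal Albanese dimension
without higher irrational pencils, from the Syzygy Theorem of E. G. Evans and P. Griffith \cite{EG}.

R. Lazarsfeld and M. Popa \cite{LP} translated such questions into questions about vector bundles on the
space $\pp=\pp^{q-1}$ of lines in $H^1(X,\sO_X)$, and L. Lombardi \cite{LO} carried their method over to
all the Hodge numbers. The starting point is the \emph{derivative complex} of M. Green and R. Lazarsfeld
\cite{GL} attached to a non-zero class $v\in H^1(X,\sO_X)$:
\begin{equation}\label{derivative}
0\longrightarrow H^0(X,\Omega_X^p)\stackrel{\cup v}{\longrightarrow}H^1(X,\Omega_X^p)
\stackrel{\cup v}{\longrightarrow}\ldots\stackrel{\cup v}{\longrightarrow}H^d(X,\Omega_X^p)
\longrightarrow 0.
\end{equation}
Its maps are linear in $v$, so it is the fiber at $[v]$ of a complex $\LL_X^p$ of vector bundles on $\pp$
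with terms $H^j(X,\Omega_X^p)\otimes\sO_{\pp}(j-d)$. Lombardi's results depend on the smallest codimension
$m=m(X)$ of the zero locus of a non-zero holomorphic one-form, where $m=\infty$ if all these loci are empty.

In this paper we give a simpler proof of the main theorem of \cite{LO}. We state it here for $m=d$.
Theorems \ref{schur} and \ref{rank} cover every value of $m$. For $1\leq p\leq d$ write
$$\prod_{j=1}^{p}(1-jt)^{(-1)^jh^{p,d-p+j}}=\sum_{i\geq 0}\gamma_i(X,\Omega_X^p)\,t^i.$$
The Schur polynomial of a partition $\lambda$ in the $\gamma_i$ is $\det(\gamma_{\lambda_a+b-a})_{a,b}$,
with $\gamma_i=0$ for $i<0$. Its weight is $|\lambda|$.

\begin{theorem}[{\cite[Theorem 1.1]{LO}}]\label{main}
Suppose that $m(X)=d$, and let $1\leq p\leq d$.
\begin{enumerate}
\item All Schur polynomials of weight at most $q-1$ in the $\gamma_i(X,\Omega_X^p)$ are non-negative.
This includes the numbers $\gamma_i(X,\Omega_X^p)$ with $1\leq i\leq q-1$.
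\item For $q>\max\{p,d-p-1\}$ one has
$$\sum_{j=d-p}^{d}(-1)^{d-p+j}h^{p,j}\geq q-p.$$
\end{enumerate}
\end{theorem}

As in \cite{LP} and \cite{LO}, an exact piece of $\LL_X^p$ yields a globally generated bundle $F$ on $\pp$.
Its Chern classes are the $\gamma_i$, which gives (i), and its rank $r$ is the sum in (ii). The deep step
has been the lower bound for $r$. Lombardi shows by a cohomology computation that $F$ is not a sum of line
bundles, and then invokes the Evans--Griffith Theorem. On projective space that theorem has a quicker proof
due to L. Ein \cite{EIN}, and in the case of $\chi(\omega_X)$ Lazarsfeld and Popa avoid it by exploiting
the linear resolution of $F$. Both of these arguments still rest on vanishing theorems for vector bundles
(see \cite[\S 3]{LP}).

Our observation is that the bound can be read off from the Chern polynomial. The logarithmic derivative of
$\sum\gamma_it^i$ has at most $p$ poles, so the $\gamma_i$ obey a linear recurrence of order $p$. If
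$r<q-p$, then $\gamma_{r+1},\ldots,\gamma_{r+p}$ are Chern classes beyond the rank and vanish. The
recurrence then makes $\sum\gamma_it^i$ a polynomial, whereas one of the exponents in its definition is
negative. No syzygy theorem or Kodaira-type vanishing theorem is needed, and no sheaf cohomology on $\pp$
is computed.

The exactness of \eqref{derivative} that we need is due to Green and Lazarsfeld
\cite[Proposition 3.4]{GL}, up to Serre duality. They deduce it from the degeneration of a spectral
sequence (see also \cite[\S 2]{GA}). We include a direct proof by the formality argument of P. Deligne,
P. Griffiths, J. Morgan and D. Sullivan \cite{DGMS}, which C. Simpson \cite[\S 2]{SI} adapted to Higgs
fields. Since we work at the right end of the complex, the depth properties of Koszul complexes are not
needed. The deduction of (i) from exactness is that of \cite{LP} and \cite{LO}. Turning a differential
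equation into a recurrence is classical \cite[\S 6.4]{ST}, and Chern polynomials have long been used to
constrain linear families of maps of constant rank, for instance by R. Westwick \cite{WE} and D. Benson
\cite{BE}. We know of no earlier derivation of (ii) along these lines.

Sections 2 and 3 contain the proof. Because it uses no resolution of $F$, it also applies to the middle
cohomology of $\LL_X^p$. For $m=d\leq q$ this gives
$$(-1)^{d-p}\chi(\Omega_X^p)\geq q-d\qquad(0\leq p\leq d),$$
where \cite[Corollary 2.3]{LO} has the constant lower bounds $1$ and $2$ (see Corollary \ref{euler}, and
\cite{KLM} for a variant of Lombardi's bounds). Section 4 gives examples. The separate result of \cite{LO}
on the regularity of cohomology modules is not treated here.

\section{Exactness of the derivative complex}

Besides the Dolbeault isomorphism, the Hodge decomposition and Serre duality, we use two textbook facts
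about $X$.
\begin{itemize}
\item The $\partial\db$-Lemma \cite[Proposition 6.17]{VO}: a smooth form that is closed for both
$\partial$ and $\db$, and exact for one of them, lies in the image of $\partial\db$.
\item A coherent sheaf on $X$ whose support has dimension $e$ has no cohomology in degrees greater than $e$
\cite[Chapter IX, \S 4]{DE}. Theorem \ref{main} needs only the obvious case $e=0$.
\end{itemize}
Recall that holomorphic one-forms on $X$ are closed, and that each $v\in H^1(X,\sO_X)$ is the class of
$\overline{\omega}$ for a unique holomorphic one-form $\omega$.

\begin{prop}[Green--Lazarsfeld]\label{exact}
For every $v\neq 0$, the complex \eqref{derivative} is exact at $H^j(X,\Omega_X^p)$ whenever $p+j>2d-m$.
\end{prop}

\begin{proof}
Write $v=[\overline{\omega}]$ and let $Z$ be the zero locus of $\omega$. Let $A$ be the space of smooth
complex forms on $X$, graded by total degree, and put
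$$D=\partial+\overline{\omega}\wedge .$$
Since $\omega$ is closed, $D^2=0$ and $D\db=-\db D$. We compute $H^k(A,D)$ in two ways.

First, complex conjugation turns $(A,D)$ into $(A,\db+\omega\wedge)$. This is the Dolbeault complex
computing the hypercohomology of the Koszul complex $\sK=(\Omega_X^{\bullet},\omega\wedge)$. Away from $Z$
the complex $\sK$ is exact, since contraction with a local vector field $\xi$ such that $\omega(\xi)=1$ is
a contracting homotopy. Thus $H^a(X,\sH^b(\sK))=0$ unless $a\leq\dim Z\leq d-m$ and $b\leq d$. It follows
that
\begin{equation}\label{vanishing}
H^k(A,D)=0\quad\mbox{for }k>2d-m.
\end{equation}

Second, consider the subcomplexes $B=\im\db$ and $C=\ker\db$ of $(A,D)$. Both are bigraded, and the
$\partial\db$-Lemma gives
$$B\cap\ker\partial=\partial B\qquad\mbox{and}\qquad\partial C\subset B.$$
The first relation implies that $(B,D)$ is exact. Indeed, let $\beta\in B$ be a non-zero $D$-closed form of
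degree $k$, and let $b$ be the lowest antiholomorphic degree occurring in it. The component of $\beta$ of
type $(k-b,b)$ is $\partial$-closed, so it equals $\partial\eta$ for some $\eta\in B$ of type $(k-b-1,b)$.
Then $\beta-D\eta$ involves only antiholomorphic degrees greater than $b$, and after at most $d+1$ such
steps nothing is left.

The complex $(A/C,D)$ is exact as well, because $\db$ maps it bijectively onto $B$ and anticommutes with
$D$. Therefore
$$H^k(A,D)\cong H^k(C,D)\cong H^k(C/B,D).$$
Now $C/B=\bigoplus_{p,j}H^j(X,\Omega_X^p)$, and since $\partial C\subset B$ the operator $D$ acts on it as
$\overline{\omega}\wedge$. So, up to signs, $(C/B,D)$ is the direct sum over $p$ of the complexes
\eqref{derivative}, with $H^j(X,\Omega_X^p)$ in degree $p+j$. We conclude by \eqref{vanishing}.
\end{proof}

The first of the next two lemmas will guarantee that our complexes are not zero.

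\begin{lemma}\label{nonzero}
If $0\leq s\leq\min\{q,m\}$, then $h^{s,0}\neq 0$.
\end{lemma}

\begin{proof}
We may assume $s\geq 1$. Choose an $s$-dimensional space $W$ of holomorphic one-forms. The analytic set
$\{(x,[\omega])\in X\times\pp(W)\mid\omega(x)=0\}$ is empty or has dimension at most $(s-1)+(d-m)<d$, so it
does not map onto $X$. At a point outside its image, the forms in a basis of $W$ are linearly independent.
Hence their wedge product is not zero.
\end{proof}

The second takes the place of the Evans--Griffith Theorem. We regard the Chern classes of a vector bundle
on $\pp^{q-1}$ as integers, and its Chern polynomial as an element of $\mathbf{Z}[t]/(t^q)$.

\begin{lemma}\label{recurrence}
Let $a_1,\ldots,a_n$ be distinct non-zero integers, let $e_1,\ldots,e_n$ be integers at least one of which
is negative, and write
$$c(t)=\prod_{j=1}^n(1-a_jt)^{e_j}=\sum_{i\geq 0}c_it^i.$$
\begin{enumerate}
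\item For every $r\geq 0$, the coefficients $c_{r+1},\ldots,c_{r+n}$ are not all zero.
\item A vector bundle on $\pp^{q-1}$ with Chern polynomial $c(t)$ modulo $t^q$ has rank at least $q-n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=\prod_j(1-a_jt)=1+Q_1t+\ldots+Q_nt^n$. Since $c'/c=-\sum_je_ja_j/(1-a_jt)$, we have $Qc'=Rc$ for a
polynomial $R=R_0+\ldots+R_{n-1}t^{n-1}$. Comparing the coefficients of $t^{i-1}$ gives
$$i\,c_i=\sum_{k=1}^n\bigl(R_{k-1}-(i-k)Q_k\bigr)\,c_{i-k}\qquad(i\geq n).$$
So if $n$ consecutive coefficients vanish, all later ones vanish and $c$ is a polynomial. But $c$ has a
pole at $1/a_j$ whenever $e_j<0$. This proves (i).

If the bundle in (ii) had rank $r$ with $r+n\leq q-1$, then $c_{r+1},\ldots,c_{r+n}$ would be Chern classes
of index greater than the rank. They would all vanish, contrary to (i).
\end{proof}

\section{Inequalities for the Hodge numbers}

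Let $m=m(X)$ be arbitrary. Fix integers $p$ and $n$ with
$$0\leq p\leq d,\qquad 1\leq n\leq\min\{d,\,m-d+p\}.$$
Set $b_j=h^{p,d-n+j}$ for $0\leq j\leq n$, and define
$$\gamma(t)=\prod_{j=1}^n(1-jt)^{(-1)^jb_j}=\sum_{i\geq 0}\gamma_it^i,\qquad r=\sum_{j=0}^n(-1)^jb_j.$$

We recall that if $F$ is a globally generated vector bundle on $\pp^{q-1}$, then the Schur polynomials of
weight at most $q-1$ in its Chern classes are non-negative \cite[Example 12.1.7]{FU}. The reason is that
$F$ is pulled back from the universal quotient bundle of a Grassmannian. There each Schur polynomial is
zero or the class of a Schubert variety, and a general translate of that variety pulls back to an effective
cycle.

\begin{theorem}\label{schur}
There is a globally generated vector bundle $F$ on $\pp$ of rank $r$ with Chern polynomial $\gamma(t)$
modulo $t^q$. Consequently all Schur polynomials of weight at most $q-1$ in the $\gamma_i$ are
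non-negative, and $\gamma_i=0$ for $r<i<q$.
\end{theorem}

\begin{proof}
Put $V_j=H^{d-n+j}(X,\Omega_X^p)$. The last $n+1$ terms of $\LL_X^p\otimes\sO_{\pp}(n)$ form the complex
\begin{equation}\label{tail}
V_0\otimes\sO_{\pp}\longrightarrow V_1\otimes\sO_{\pp}(1)\longrightarrow\ldots\longrightarrow
V_n\otimes\sO_{\pp}(n)\longrightarrow 0.
\end{equation}
For $j\geq 1$ we have $p+(d-n+j)>2d-m$. By Proposition \ref{exact}, every fiber of \eqref{tail} is
therefore exact at $V_1,\ldots,V_n$. Counting dimensions from the right, we see that all the maps have
constant rank and that the kernel $G$ of the first one is a subbundle of $V_0\otimes\sO_{\pp}$ of rank $r$.
By the Whitney formula, $G$ has Chern polynomial $\prod_j(1+jt)^{(-1)^jb_j}$. Its dual $F=G^{\vee}$ is a
quotient of a trivial bundle and has Chern polynomial $\gamma(t)$.
\end{proof}

\begin{theorem}\label{rank}
If $q\geq d-p$, then one of the exponents $(-1)^jb_j$ in $\gamma(t)$ is negative, and
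$$r\geq q-n.$$
\end{theorem}

\begin{proof}
We have $d-p\leq\min\{q,m\}$, so $b_n=h^{p,d}=h^{d-p,0}$ is positive by Serre duality and Lemma
\ref{nonzero}. The last map of \eqref{tail} is surjective, so $b_{n-1}$ is positive too. One of $n-1$ and
$n$ is odd, and it gives a negative exponent. Now apply Lemma \ref{recurrence} (ii) to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=d$ and $n=p$. Then $\gamma_i=\gamma_i(X,\Omega_X^p)$ and
$r=\sum_{j=d-p}^d(-1)^{d-p+j}h^{p,j}$. Part (i) follows from Theorem \ref{schur}. Part (ii) follows from
Theorem \ref{rank}, since its hypothesis implies $q\geq d-p$.
\end{proof}

The statements for arbitrary $m$ in \cite[Theorems 3.1 and 3.2]{LO} are also special cases. For
$d-p<m\leq d$, the choice $n=m-d+p$ gives Theorem 3.1 (i) and the first inequality of Theorem 3.2 (i)
there. The choice $n=1$ gives the second inequality, $h^{d-p,1}\geq h^{d-p,0}+q-1$. Part (ii) of each
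theorem is part (i) with $d-p$ in place of $p$, rewritten by means of $h^{p,j}=h^{d-p,d-j}$. Finally, if
$m=\infty$ then \eqref{derivative} is exact everywhere. Taking $n=d$ we get $r=0$, so $\gamma_i=0$ for
$0<i<q$. With $d-p$ in place of $p$, this is \cite[Theorem 3.1 (iii)]{LO}.

\subsection{Further inequalities for $m(X)=\dim X$}
The proof is now complete. We add two consequences of Lemma \ref{recurrence}.

\begin{cor}\label{strict}
Suppose that $m(X)=d$, $1\leq p\leq d$ and $q\geq d-p$. Then $\gamma_i(X,\Omega_X^p)>0$ for
$1\leq i\leq q-p$.
\end{cor}

\begin{proof}
For $1\leq k\leq q-2$, both $\gamma_{k+1}$ and $\gamma_1\gamma_k-\gamma_{k+1}$ are Schur polynomials of
weight at most $q-1$, so $0\leq\gamma_{k+1}\leq\gamma_1\gamma_k$. Hence $\gamma_i=0$ would force
$\gamma_i=\ldots=\gamma_{q-1}=0$. These are at least $p$ consecutive coefficients. As $\gamma(t)$ has a
negative exponent by Theorem \ref{rank}, this contradicts Lemma \ref{recurrence} (i).
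\end{proof}

\begin{cor}\label{euler}
Suppose that $m(X)=d$ and $q\geq d$. Then
$$(-1)^{d-p}\chi(\Omega_X^p)\geq q-d\qquad\mbox{for }0\leq p\leq d.$$
\end{cor}

\begin{proof}
By Serre duality the cases $p=0$ and $p=d$ coincide, so let $p\geq 1$. Proposition \ref{exact} shows that
\eqref{derivative} is exact at $H^j(X,\Omega_X^p)$ for $j>d-p$. Up to signs, its transpose is the
derivative complex of $\Omega_X^{d-p}$, so it is also exact for $j<d-p$. Counting dimensions from both
ends, we find that all the maps of $\LL_X^p$ have constant rank. The cohomology of
$\LL_X^p\otimes\sO_{\pp}(p)$ at the remaining term is thus a vector bundle of rank
$(-1)^{d-p}\chi(\Omega_X^p)$, with Chern polynomial
$$\prod_{\substack{p-d\leq j\leq p\\ j\neq 0}}(1+jt)^{(-1)^jh^{p,d-p+j}}.$$
There are $d$ factors, and one with $j>0$ has a negative exponent by Theorem \ref{rank}. Lemma
\ref{recurrence} (ii) gives the bound.
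\end{proof}

\section{Examples for surfaces, threefolds and fourfolds}

Assume throughout that $m(X)=d\leq q$. For a surface and $p=2$ we have $\gamma(t)=(1-2t)(1-t)^{-q}$, and so
$$\gamma_i=\frac{q-1-i}{i}\binom{q+i-2}{i-1}\qquad(i\geq 1).$$
The Castelnuovo--de Franchis inequality $\chi(\omega_X)\geq q-2$ follows from $\gamma_{q-2}\neq 0$. Since
$\gamma_{q-1}=0$, the range in Corollary \ref{strict} cannot be enlarged in general.

For threefolds, Corollary \ref{euler} with $p=1$ reads
$$h^{1,2}\geq h^{1,1}+h^{0,2}-3.$$
For fourfolds, the cases $p=1$ and $p=2$ read
$$h^{1,3}\geq h^{1,2}-h^{1,1}+h^{0,3}+2q-4,\qquad h^{2,2}\geq 2h^{1,2}-2h^{0,2}+q-4.$$

\end{document}
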